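\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\KEnd}{KEnd}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
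\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Corepresentability of the $K$-theory of endomorphisms]
{A short proof that the $K$-theory of endomorphisms is corepresentable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg, Gepner and Tabuada proved that the $K$-theory of endomorphisms is an
additive invariant, corepresented by the noncommutative motive of $\bS[t]$.
We prove this directly from the definition of the $K$-theory spectrum, the
Yoneda lemma, and the universal property that defines motives. We use no model
of the category of motives, and we quote no additivity, universality or
corepresentability theorem for $K$-theory. We also give a short proof of the
resulting classification of natural operations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cat$ be the $\infty$-category of small idempotent-complete stable
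$\infty$-categories. Call a functor from $\Cat$ to a stable $\infty$-category
\emph{reduced} if it sends $0$ to $0$, and \emph{splitting} if it is reduced
and sends split-exact sequences to cofibre sequences. An \emph{additive
invariant} is a splitting functor that preserves filtered colimits.

The $\infty$-category $\cM$ of noncommutative motives \cite{BGT13} is the
target of the universal additive invariant $U\colon\Cat\to\cM$. This means that
$\cM$ is presentable and stable, and that for every presentable stable $\cD$
restriction is an equivalence
\begin{equation}\label{eq:U}
U^*\colon \Fun^{\mathrm L}(\cM,\cD)\xrightarrow{\ \simeq\ }
\Fun_{\mathrm{add}}(\Cat,\cD)
\end{equation}
from colimit-preserving functors to additive invariants.

Put $\End(\cC)=\Fun(\Delta^1/\partial\Delta^1,\cC)$ and
$\KEnd(\cC)=K(\End(\cC))$, where $K$ is the connective $K$-theory spectrum.
Let $\bS[t]=\Sigma^\infty_+\mathbb N$ be the tensor algebra on the sphere
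spectrum. We write $\map$ for mapping spectra and $\Nat$ for spectra of natural
transformations. The main theorem of \cite{BGT16} is the following.

\begin{thmx}[{\cite[Theorem 1.5]{BGT16}}]\label{A}
The functor $\KEnd\colon\Cat\to\Sp$ is an additive invariant, and there is an
equivalence of spectra, natural in $\cC\in\Cat$,
\[
\map_{\cM}\bigl(U(\Perf_{\bS[t]}),U(\cC)\bigr)\simeq\KEnd(\cC).
\]
\end{thmx}

We also prove its principal application. For a ring $A$, let $\mathbf P(A)$ be
the category of finitely generated projective $A$-modules. For commutative $A$,
let $W_0(A)\subset 1+rA[[r]]$ be the multiplicative group of quotients of
polynomials with constant term $1$.

\begin{thmx}[{\cite[Theorems 1.9 and 1.12]{BGT16}}]\label{B}
\leavevmode
\begin{enumerate}
\item[(a)] There is a canonical equivalence
$\Nat(\KEnd,\KEnd)\simeq\KEnd(\Perf_{\bS[t]})$.
\item[(b)] For every connective ring spectrum $R$,
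$\pi_0\KEnd(\Perf_R)\cong K_0(\End\mathbf P(\pi_0R))$.
\item[(c)] There is an isomorphism
$\pi_0\Nat(\KEnd,\KEnd)\cong\bZ\oplus W_0(\bZ[t])$. It sends the Frobenius
$F_n$ to $(1,1+rt^n)$ and the Verschiebung $V_n$ to $(n,1+r^nt)$.
\end{enumerate}
\end{thmx}

The arXiv version of \cite{BGT16} prints these last two polynomials with $r$
and $t$ interchanged. With the definitions of that paper, the correct values
are the ones above; see \S\ref{s:ops}.

\subsection*{Previous proofs}
In \cite{BGT16}, Theorem~\ref{A} is deduced, using spectral categories and an
approximation theorem, from the general formula
\begin{equation}\label{eq:general}
\map_\cM(U\cA,U\cC)\simeq K(\Fun^{\mathrm{ex}}(\cA,\cC))
\qquad\text{for compact }\cA\in\Cat .
\end{equation}
The difficulty lies in this formula. It is \cite[Theorem 7.13]{BGT13}, and
follows Tabuada's work on dg categories \cite{T}. The shortest earlier proof
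that I know is that of Hoyois, Scherotzke and Sibilla
\cite[Theorem 5.24]{HSS}. These proofs realise $\cM$ as a localisation of
presheaves on the compact objects of $\Cat$. They then compute the localisation
of a representable presheaf, using Waldhausen's additivity theorem to show that
the proposed answer is local. Matsukawa's recent generalisation \cite{M} also
starts from explicit constructions of motives.

The universal property of $K$-theory itself has proofs without motives, due to
Barwick \cite{Ba}, Steimle \cite{St}, and Hebestreit, Lachmann and Steimle
\cite{HLS}. That property describes maps out of the functor $K$, whereas
Theorem~\ref{A} describes maps in $\cM$. Concerning Theorem~\ref{B}(b),
Saunier \cite{Sa} has shown in all degrees that endomorphisms of perfect
$R$-modules and of finitely generated projective $R$-modules have the same
$K$-theory.

\subsection*{What is new}
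The statements are known. The contribution is the proof of Theorem~\ref{A} in
\S\ref{s:proof}, which has three steps.
\begin{enumerate}
\item Additivity is read off from the definition of the $K$-theory spectrum.
This observation is Waldhausen's \cite[1.3.3--1.3.5]{W}. The telescope that we
use for it also appears, in other settings, in \cite{Ba,St}.
\item Each term of the $S_\bullet$-construction is a corepresentable functor of
$\cC$. So the Yoneda lemma computes $\Nat(\KEnd,E)$ one simplicial degree at a
time, for every splitting functor $E$. This is a dual form of the calculation
$|U(S_\bullet\cC)|\simeq\Sigma U(\cC)$ in \cite{T,BGT13}.
\item Applying \eqref{eq:U} \emph{with $\cD=\cM$} turns this computation into
corepresentability, in a few lines. I have not found this step in the
literature.
\end{enumerate}
Thus we reverse the order of \cite{BGT16}: we classify natural transformations
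first and deduce corepresentability. Compared with the proofs of
\eqref{eq:general}, we need no presheaf model of $\cM$, no analysis of local
objects, and no appeal to the additivity theorem. We do not reprove the
existence of $\cM$, which the statement presupposes. The proof applies to any
pair $(\cM,U)$ satisfying \eqref{eq:U}.

Section~\ref{s:B} is needed only for Theorem~\ref{B}. It uses the classical
Euler characteristic of a complex, together with Gaussian elimination.

\section{Definitions and standard facts}

We write $\iota\cC$ for the maximal $\infty$-groupoid in $\cC$, pointed by $0$.
Functor categories with source $\Cat$ or $\cM$ are formed in a larger universe.

\subsection*{Split-exact sequences}
A sequence $\cA\xrightarrow{i}\cB\xrightarrow{p}\cC$ with $pi\simeq0$ is
\emph{split-exact} if $i$ and $p$ have right adjoints $q$ and $j$, the maps
$\id\to qi$ and $pj\to\id$ are equivalences, and $iq\to\id_\cB\to jp$ is a
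cofibre sequence.

\subsection*{Free stable categories}
For a simplicial set $I$, let $\cP(I)$ be the category of compact objects in
$\Fun(I^{\mathrm{op}},\Sp)$. Restriction along the stable Yoneda functor
$y\colon I\to\cP(I)$ is an equivalence
\begin{equation}\label{eq:free}
\Fun^{\mathrm{ex}}(\cP(I),\cC)\simeq\Fun(I,\cC)\qquad(\cC\in\Cat).
\end{equation}
Indeed, functors $I\to\Ind\cC$ are the same as colimit-preserving functors
$\Fun(I^{\mathrm{op}},\Sp)\to\Ind\cC$, by \cite[5.1.5.6]{HTT} and
\cite[1.4.4.5]{HA}. Such a functor preserves compact objects exactly when it
sends the compact generators $y(i)$ into $\cC$. For
$I=\Delta^1/\partial\Delta^1\simeq B\mathbb N$ there is a single generator,
with endomorphism ring $\bS[t]$. In this case $\cP(I)=\Perf_{\bS[t]}$ and
$y=(\bS[t],t)$.

Define a reduced functor $h_I\colon\Cat\to\Sp$ by
\[
h_I(\cC)=\Sigma^\infty\iota\Fun(I,\cC)\simeq
\Sigma^\infty\Map_{\Cat}(\cP(I),\cC).
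\]
For reduced $E\colon\Cat\to\Sp$, the Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
\Nat(h_I,E)\simeq\operatorname{fib}\bigl(E(\cP(I))\to E(0)\bigr)=E(\cP(I)).
\end{equation}
If $I$ is finite, then $h_I$ preserves filtered colimits. This is because $I$
is compact in $\mathrm{Cat}_\infty$, and filtered colimits in $\Cat$ are
computed in $\mathrm{Cat}_\infty$, by \cite[1.1.4.6]{HA} and
\cite[4.4.5.21]{HTT}.

\subsection*{The $K$-theory spectrum}
Waldhausen's simplicial category $S_\bullet\cC$ has
$S_m\cC\simeq\Fun(\Delta^{m-1},\cC)$, where $\Delta^{-1}=\emptyset$
\cite[1.2.2.4]{HA}. So an object of $S_m\cC$ is a chain
$x=(x_1\to\dots\to x_m)$. We put $x_0=0$ and $\gr_ix=x_i/x_{i-1}$. The faces
$d_2,d_1,d_0\colon S_2\cC\to\cC$ send $x$ to $x_1$, $x_2$, $x_2/x_1$. The $m$
surjections $[m]\to[1]$ induce the functors
\[
e_i\colon\cC\to S_m\cC,\qquad e_i(c)=(0\to\dots\to0\to c=\dots=c)
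\qquad(1\le i\le m),
\]
where the first $c$ is in position $i$.

Let $X_\bullet$ be a simplicial spectrum with $X_0=0$. Its $1$-skeleton has
realisation $\Sigma X_1$. In degree $m$ this skeleton is
$\bigoplus_{i=1}^mX_1$, and it maps to $X_m$ by the $m$ surjections
$[m]\to[1]$. So for a reduced functor $F\colon\Cat\to\Sp$, the inclusion of the
$1$-skeleton gives a map of reduced functors
\[
\tau_F\colon F\longrightarrow TF:=\Sigma^{-1}|F\circ S_\bullet| .
\]

By definition \cite[\S2.6]{BGT16}, $K(\cC)$ is the spectrum formed by the
spaces $|\iota S_\bullet\cdots S_\bullet\cC|$, with the inclusions of
$1$-skeleta as structure maps. That is,
$K(\cC)=\colim_n\Sigma^{-n}\Sigma^\infty|\iota S_\bullet^{(n)}\cC|$.
(It does not matter whether the new $S_\bullet$ is inserted first or last:
reverse the order of the factors.) Since $S_\bullet$ commutes with
$\Fun(I,-)$, the functor $K_I:=K(\Fun(I,-))$ is therefore
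\begin{equation}\label{eq:tel}
K_I=\colim\bigl(h_I\xrightarrow{\ \tau_{h_I}\ }Th_I
\xrightarrow{\ \tau_{Th_I}\ }T^2h_I\longrightarrow\cdots\bigr).
\end{equation}
Note that $h_J\circ S_m\simeq h_{J\times\Delta^{m-1}}$ for every $J$. Hence,
for finite $I$,
\begin{equation}\label{eq:cells}
\text{each $T^nh_I$ is a shift of a colimit of functors $h_J$ with $J$ finite.}
\end{equation}

\section{Proof of Theorem \ref{A}}\label{s:proof}

Fix a finite simplicial set $I$. We show that $K_I$ is an additive invariant
corepresented by $U(\cP(I))$. Theorem~\ref{A} is the case
$I=\Delta^1/\partial\Delta^1$. We start with a familiar reformulation of the
splitting property; compare \cite[1.3.2]{W}.

\begin{lemma}\label{l:split}
For a reduced functor $E\colon\Cat\to\Sp$ the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is splitting.
\item[(b)] $d_1=d_0+d_2$ as maps $\pi_*E(S_2\cC)\to\pi_*E(\cC)$, for all $\cC$.
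\item[(c)] $f=f'+f''$ on $\pi_*E$, for every cofibre sequence $f'\to f\to f''$
of exact functors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). The sequence
$\cC\xrightarrow{e_1}S_2\cC\xrightarrow{d_0}\cC$ is split-exact, with right
adjoints $d_2$ and $e_2$. So the images of $e_1$ and $e_2$ generate
$\pi_*E(S_2\cC)$. The identity holds on both images.

(b)$\Rightarrow$(c). A cofibre sequence of exact functors $\cB\to\cC$ is an
exact functor $\cB\to S_2\cC$.

(c)$\Rightarrow$(a). For a split-exact sequence we have $pi=0$, $qi=1$, $pj=1$
and $iq+jp=1$ on $\pi_*E$. So $E(\cA)\to E(\cB)\to E(\cC)$ is short exact on
homotopy groups, and hence is a cofibre sequence.
\end{proof}

\begin{proposition}\label{p:add}
$K_I$ is an additive invariant.
\end{proposition}

\begin{proof}
It preserves filtered colimits by \eqref{eq:tel} and \eqref{eq:cells}. We check
Lemma~\ref{l:split}(b). For a simplicial spectrum with $X_0=0$, the map
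$\pi_kX_1\to\pi_{k+1}|X_\bullet|$ kills the image of $d_0-d_1+d_2$, since this
is the first differential of the skeletal spectral sequence. A class in
$\pi_kK_I(S_2\cC)$ comes from some $z\in\pi_kF(S_2\cC)$ with $F=T^nh_I$. Taking
$X_\bullet=F(S_\bullet\cC)$, we see that $\tau_F$ kills $(d_0-d_1+d_2)z$. So
this element vanishes in the colimit \eqref{eq:tel}.
\end{proof}

Let $u\in\pi_0K_I(\cP(I))$ be the class of $y\in\Fun(I,\cP(I))$.

\begin{proposition}\label{p:yoneda}
Let $E\colon\Cat\to\Sp$ be a splitting functor, not necessarily preserving
filtered colimits. Then evaluation at $u$ is an equivalence
$\Nat(K_I,E)\simeq E(\cP(I))$.
\end{proposition}

\begin{proof}
Call a map of functors an \emph{$E$-equivalence} if $\Nat(-,E)$ inverts it.
Such maps are closed under composition, shifts and colimits. By
\eqref{eq:yoneda} and \eqref{eq:tel}, it suffices to show that $\tau_F$ is an
$E$-equivalence for $F=T^nh_I$. Since $T$ commutes with shifts and colimits,
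\eqref{eq:cells} reduces us to $F=h_J$. Now $\Sigma\tau_{h_J}$ is the
realisation of the inclusion of a $1$-skeleton. So it suffices to show that
\[
(e_1,\dots,e_m)\colon\bigoplus_{i=1}^mh_J\longrightarrow h_J\circ S_m
\]
is an $E$-equivalence for each $m\geq1$.

The categories $\cP=\cP(J)$ and $\cP'=\cP(J\times\Delta^{m-1})$ corepresent
$\Fun(J,-)$ and $S_m\Fun(J,-)$. Let $\sigma_i\colon\cP'\to\cP$ and
$\gamma_i\colon\cP\to\cP'$ be the exact functors that corepresent $e_i$ and
$\gr_i$. By \eqref{eq:yoneda}, we must show that
\[
(\sigma_1,\dots,\sigma_m)\colon\pi_*E(\cP')\longrightarrow
\bigoplus_{i=1}^m\pi_*E(\cP)
\]
is bijective. We claim that the $\gamma_i$ give an inverse.

The composite $\gr_je_i$ is the identity for $i=j$ and zero otherwise, so the
same is true of $\sigma_i\gamma_j$. For the other composite, note that every
chain $x$ is filtered by the chains $(x_1\to\dots\to x_i=\dots=x_i)$, with
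successive quotients $e_i\gr_ix$. Apply this to the chain that corresponds to
$\id_{\cP'}$ under $\Fun^{\mathrm{ex}}(\cP',\cP')\simeq S_m\Fun(J,\cP')$. We
obtain a finite filtration of $\id_{\cP'}$ with quotients $\gamma_i\sigma_i$.
By Lemma~\ref{l:split}(c), $\sum_i\gamma_i\sigma_i=1$ on $\pi_*E(\cP')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $Q=U(\cP(I))$. By Proposition~\ref{p:add} and \eqref{eq:U}, we have
$K_I\simeq\overline K\circ U$ for a colimit-preserving functor
$\overline K\colon\cM\to\Sp$. By the Yoneda lemma for exact functors to
spectra, $u\in\pi_0\overline K(Q)$ determines a map
\[
\alpha\colon\map(Q,-)\to\overline K\qquad\text{with}\qquad\alpha(\id_Q)=u.
\]
To construct its inverse, we use the left adjoint $Q\otimes-\colon\Sp\to\cM$ of
$\map(Q,-)$:
\begin{align*}
\Nat(\overline K,\map(Q,-))
&\simeq\Nat(Q\otimes\overline K,\id_\cM)&&\text{by adjunction,}\\
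&\simeq\Nat(Q\otimes K_I,U)&&\text{by \eqref{eq:U} with $\cD=\cM$,}\\
&\simeq\Nat(K_I,\map(Q,U(-)))&&\text{by adjunction,}\\
&\simeq\map(Q,Q)&&\text{by Proposition \ref{p:yoneda}.}
\end{align*}
The second step applies because $Q\otimes\overline K$ and $\id_\cM$ preserve
colimits. The last applies because $U$ is splitting and $\map(Q,-)$ is exact.
The composite is evaluation at $u$. So there is a map
\[
\beta\colon\overline K\to\map(Q,-)\qquad\text{with}\qquad\beta(u)=\id_Q .
\]
Now $\beta\alpha$ fixes $\id_Q$, so it is homotopic to the identity by the
Yoneda lemma. The restriction of $\alpha\beta$ along $U$ is an endomorphism of
$K_I$ that fixes $u$, so it is homotopic to the identity by
Proposition~\ref{p:yoneda} with $E=K_I$. Hence $\alpha$ restricts to a natural
equivalence $\map(Q,U(\cC))\simeq K_I(\cC)$.
\end{proof}

\begin{remark}
We never assumed that $Q$ is compact. This now follows: by \eqref{eq:U},
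$\alpha\beta\simeq\id$ on all of $\cM$, so $\map(Q,-)\simeq\overline K$
preserves colimits. The same proof also gives \eqref{eq:general}. One takes
$I=\Delta^0$ and replaces each $\cP(J)$ by $\cA\otimes\cP(J)$, which
corepresents $\Fun^{\mathrm{ex}}(\cA,\Fun(J,-))$. Compactness of $\cA$ is used
only to see that the corresponding functors $h_J$ preserve filtered colimits.
\end{remark}

\section{Proof of Theorem \ref{B}}\label{s:B}

Part (a) is Proposition~\ref{p:yoneda} with $E=\KEnd$.

For the other parts, recall that $\pi_0K$ of a stable $\infty$-category is its
Grothendieck group. An object of $\End(\cC)$ is a pair $(M,f)$. A morphism
$(M,f)\to(N,g)$ is a map $\varphi\colon M\to N$ together with a homotopy
$g\varphi\simeq\varphi f$. Equivalences and cofibre sequences are detected in
$\cC$. For a ring $A$ we abbreviate $G(A)=K_0(\End\mathbf P(A))$.

\subsection{Proof of (b)}
Let $A=\pi_0R$. We construct homomorphisms
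\[
G(A)\xrightarrow{\ \lambda\ }K_0(\End\Perf_R)\xrightarrow{\ \chi\ }G(A)
\]
such that $\chi\lambda=\id$ and $\lambda$ is surjective.

\smallskip
\emph{The map $\chi$.} Model $\Perf_A$ by the dg category of bounded complexes
in $\mathbf P(A)$. For such a complex $P$ with a chain endomorphism $f$, put
\[
\chi(P,f)=\sum_n(-1)^n[P_n,f_n]\in G(A).
\]
If $P$ is acyclic, its modules of cycles $Z_n$ lie in $\mathbf P(A)$ and are
preserved by $f$. The exact sequences $0\to Z_n\to P_n\to Z_{n-1}\to0$ then
give $\chi(P,f)=0$.

A morphism $(P,f)\to(P',f')$ in $\End(\Perf_A)$ is represented by a chain map
$\varphi$ and a chain homotopy $H$ with $dH+Hd=f'\varphi-\varphi f$. Its
cofibre is the mapping cone of $\varphi$, with the endomorphism
$\left(\begin{smallmatrix}f'&H\\0&f\end{smallmatrix}\right)$ of
$P'_n\oplus P_{n-1}$. This matrix is triangular, so $\chi$ takes the value
$\chi(P',f')-\chi(P,f)$ on the cone. The cone of an equivalence is acyclic.
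Hence $\chi$ is invariant under equivalence and additive on cofibre sequences.
Precomposing with $-\otimes_RA$ defines $\chi$ on $K_0(\End\Perf_R)$.

\smallskip
\emph{The map $\lambda$.} Call an $R$-module \emph{projective} if it is a
retract of some $R^k$ with $k$ finite. For projective $P$ and any $M$ we have
$\pi_0\map(P,M)=\operatorname{Hom}_A(\pi_0P,\pi_0M)$. Every object of
$\mathbf P(A)$ is $\pi_0$ of a projective $R$-module: lift an idempotent matrix
to an endomorphism of $R^k$ and take its telescope. Thus objects and morphisms
of $\End\mathbf P(A)$ lift to $\End(\Perf_R)$, with projective underlying
modules, and isomorphisms lift to equivalences.

Given a short exact sequence in $\End\mathbf P(A)$, lift its injection. The
underlying map of $R$-modules has a retraction, so the cofibre is projective
and lifts the quotient. Lifting therefore defines a homomorphism $\lambda$.
We have $\chi\lambda=\id$, because $P\otimes_RA\simeq\pi_0P$ for projective
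$P$.

\smallskip
\emph{Surjectivity of $\lambda$.} We attach cells, as in \cite[\S4]{BGT16}. Say
that $M$ has \emph{dimension $\le d$} if $\map(M,X)$ is $(-d)$-connective for
every connective $R$-module $X$. Perfect modules have finite dimension, since
the modules of finite dimension form a thick subcategory containing $R$. A
perfect module is also bounded below, and its lowest homotopy group is finitely
generated over $A$ \cite[7.2.4.5]{HA}.

Let $(M,f)\in\End(\Perf_R)$. Suspension only changes the sign of its class, so
we may assume that $M$ is connective, of dimension $\le d$ with $d\ge0$. We
induct on $d$. Choose $\varphi\colon R^k\to M$ surjective on $\pi_0$. Its fibre
$N$ is perfect and connective.

If $d=0$, the boundary map $M\to\Sigma N$ is null. So $M$ is projective, and
$[M,f]$ is in the image of $\lambda$. If $d>0$, the cofibre sequence
\[
\map(R^k,X)\to\map(N,X)\to\Sigma\map(M,X)
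\]
shows that $N$ has dimension $\le d-1$. Choose $g\colon R^k\to R^k$ with
$\varphi g\simeq f\varphi$. We get a fibre sequence
$(N,g')\to(R^k,g)\to(M,f)$. By induction, $[M,f]=[R^k,g]-[N,g']$ is in the
image of $\lambda$. \qed

\subsection{Almkvist's theorem}
Part (c) uses the following theorem of Almkvist \cite{A}, which is quoted in
\cite{BGT16}; see also Grayson \cite{G}. We include a proof for completeness.

\begin{lemma}\label{l:alm}
For a commutative ring $A$, the map $[P,f]\mapsto([P],\det(1+rf))$ is an
isomorphism $G(A)\cong K_0(A)\oplus W_0(A)$.
\end{lemma}

\begin{proof}
Regard pairs $(P,f)$ as $A[x]$-modules. For monic $p\in A[x]$ put
$c(p)=[A[x]/p]\in G(A)$, so that $c(pq)=c(p)+c(q)$. We claim that
$[A^n,f]=c(\det(x-f))$ for every $n\times n$ matrix $f$.

The matrix $B=x-f$ over $A[x]$ has cokernel $(A^n,f)$. Its leading principal
minors $p_0=1,p_1,\dots,p_n$ are monic. Let $L$ be the matrix whose $k$th row
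is the last row of the adjugate of the leading $k\times k$ block of $B$, padded
with zeros. Then $L$ is lower triangular with diagonal $p_0,\dots,p_{n-1}$, and
$LB$ is upper triangular with diagonal $p_1,\dots,p_n$. A triangular matrix
with monic diagonal entries $q_k$ is injective, and its cokernel is an iterated
extension of the modules $A[x]/q_k$. So the exact sequence
\[
0\to\coker B\to\coker LB\to\coker L\to0
\]
gives $[A^n,f]=\sum_{k=1}^n\bigl(c(p_k)-c(p_{k-1})\bigr)=c(p_n)$, as claimed.

Identify $K_0(A)$ with a summand of $G(A)$ by $[P]\mapsto[P,0]$; the retraction
forgets the endomorphism. Any $(P,f)$ becomes free after adding some $(P',0)$.
So, by the claim, every element of $G(A)/K_0(A)$ has the form $c(p)-c(q)$.
The homomorphism
\[
\det(1+rf)\colon G(A)/K_0(A)\to W_0(A)
\]
sends $c(p)$ to $(-r)^{\deg p}p(-1/r)$. Every polynomial with constant term $1$
arises in this way, so it is surjective. If $c(p)$ and $c(q)$ have the same
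image, then $x^ap=x^bq$ for some $a,b\geq 0$. Since $c(x)=[A,0]$ lies in
$K_0(A)$, the homomorphism is also injective.
\end{proof}

\subsection{Proof of (c)}\label{s:ops}
We have $\pi_0\bS[t]=\bZ[t]$, and $K_0(\bZ[t])=\bZ$ by \cite[II.7.8]{We}.
So (a), (b) and Lemma~\ref{l:alm} give
\[
\pi_0\Nat(\KEnd,\KEnd)\cong G(\bZ[t])\cong\bZ\oplus W_0(\bZ[t]).
\]
Explicitly, one evaluates an operation on $u=[\bS[t],t]$, extends scalars to
$\bZ[t]$, and takes the rank and $\det(1+rf)$.

The operation $F_n$ is induced by $(M,f)\mapsto(M,f^n)$. It sends $u$ to
$[\bS[t],t^n]$, and so corresponds to $(1,1+rt^n)$.

The operation $V_n$ is induced by $(M,f)\mapsto(M^{\oplus n},v(f))$. In the
convention of \cite[\S5]{BGT16}, the matrix $v(f)$ has ones on the subdiagonal,
$(-1)^{n+1}f$ in the upper right corner, and zeros elsewhere. Since an
$n$-cycle has sign $(-1)^{n-1}$, we have $\det(1+rv(t))=1+r^nt$. So $V_n$
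corresponds to $(n,1+r^nt)$. \qed

\end{document}
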